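\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{counterexample}{Counterexample}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Alexandrov's problem without local compactness]
{A.~D.~Alexandrov's problem for Busemann spaces without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bijections between geodesically complete Busemann non-positively curved spaces, which need not be locally compact or complete. A bijection preserving the relation $d\le1$ in both directions is an isometry unless the space is a simplicial tree with edges of length $1/n$, and all these trees are true exceptions. A bijection preserving the relation $d=1$ in both directions is an isometry if the spaces have no bridges, in particular if one of them is connected at infinity. We also construct Hadamard manifolds having self-maps with finite image that preserve the distance $1$. This disproves a conjecture of Mainkar and Schmidt.
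\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A.~D.~Alexandrov asked when a map preserving one distance has to be an isometry. For a bijection $f\colon X\to Y$ of metric spaces, consider the following statements, in which $x,y$ range over $X$.
\begin{enumerate}
\item $d_X(x,y)=1$ iff $d_Y(f(x),f(y))=1$;
\item $d_X(x,y)\le1$ iff $d_Y(f(x),f(y))\le1$;
\item $d_X(x,y)<1$ iff $d_Y(f(x),f(y))<1$;
\item $f$ is an isometry.
\end{enumerate}
Andreev \cite{An2} proved that they are equivalent if $X$ and $Y$ are geodesically complete Busemann spaces, both proper and both connected at infinity. This extended the theorem of Berestovski\u\i\ \cite{Be} on $CAT(K)$-spaces with $K<0$ and Andreev's theorem \cite{An1} on $CAT(0)$-spaces, which also assume local compactness and connectedness of spheres. Strictly convex normed spaces of arbitrary dimension were treated by Rassias and \v Semrl \cite{RS}.

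Our first theorem removes both properness and connectedness at infinity for the statements (2) and (3), and finds all the exceptions. Call an $\R$-tree \emph{exceptional} if, for some $n\in\N$, all distances between its branch points belong to $\frac1n\Z$. The geodesically complete exceptional trees are the simplicial trees without leaves whose edges have a common length $1/n$; the real line is one of them.

\begin{theorem}\label{th:balls}
Let $f\colon X\to Y$ be a bijection between geodesically complete Busemann spaces. If $X$ is not an exceptional tree, then the statements {\rm(2)}, {\rm(3)} and {\rm(4)} are equivalent. Every geodesically complete exceptional tree has a non-isometric bijection onto itself satisfying {\rm(1)--(3)}.
\end{theorem}

The statement (1) is weaker than (2), and it fails to imply (4) even in some spaces that are not trees (Counterexample \ref{ex:rays}). The obstruction is the presence of a \emph{bridge}, that is, a non-degenerate segment contained in every path between its ends.

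\begin{theorem}\label{th:unit}
Let $f\colon X\to Y$ be a bijection between geodesically complete Busemann spaces. Suppose that neither space has a bridge, or that $X$ has no cut point. Then the statements {\rm(1)--(4)} are equivalent.
\end{theorem}

A geodesically complete Busemann space that is connected at infinity has no cut point. Thus the theorem of \cite{An2} remains true without properness, and with connectedness at infinity imposed on one space only. Theorem \ref{th:unit} also covers, for example, infinite-dimensional Hadamard manifolds, Euclidean buildings of rank at least two which are not locally finite, and a wedge of planes. We do not determine which spaces with bridges satisfy the implication (1)$\Rightarrow$(4).

One would like to dispense with bijectivity too, as in the theorem of Beckman and Quarles \cite{BQ} for Euclidean spaces. Qi, Liu and Li \cite{QLL} recently showed that this is impossible for certain strictly convex norms in every dimension at least four. For a complete Riemannian manifold of dimension at least two, Mainkar and Schmidt \cite{MS} conjectured that any self-map preserving one positive distance less than the convexity radius is an isometry. The conjecture is known for hyperbolic spaces (see \cite{MS}). We show that it fails for manifolds of almost constant negative curvature, whose convexity radius is infinite.

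\begin{theorem}\label{th:manifold}
Let $0<\varepsilon<1$. For every sufficiently large $n$ there are a complete simply connected Riemannian $n$-manifold $M$ with sectional curvatures in $[-1-\varepsilon,-1+\varepsilon]$ and a map $f\colon M\to M$ whose image consists of $2n+1$ points, such that $d(x,y)=1$ implies $d(f(x),f(y))=1$.
\end{theorem}

Section \ref{s:prelim} contains definitions and preparatory facts. Theorem \ref{th:balls} is proved in Sections \ref{s:lines}--\ref{s:finish}. Section \ref{s:lines} uses a variant of the tapes of \cite{An1,An2}. The main new step is a first variation argument in Section \ref{s:rays}; it replaces all the constructions at infinity in \cite{Be,An1,An2}, which relied on properness. Theorem \ref{th:unit} is proved in Section \ref{s:grass}. The last section is devoted to counterexamples and includes the proof of Theorem \ref{th:manifold}.

\section{Preliminaries}\label{s:prelim}

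\subsection{Busemann spaces}
We write $|xy|$ for the distance, $B(x,r)$ for the closed ball and $S(x,r)$ for the sphere. All spaces have more than one point. A \emph{straight line}, or simply a \emph{line}, is an isometric embedding of $\R$, or its image.

\begin{definition}
A geodesic space $X$ is a \emph{Busemann space} if the function $t\mapsto|\gamma_1(t)\gamma_2(t)|$ is convex for any two affinely parameterized, possibly degenerate, segments $\gamma_1,\gamma_2\colon[0,1]\to X$. It is \emph{geodesically complete} if every segment lies in a line.
\end{definition}

The following consequences of convexity are standard \cite[Chapter 8]{Pa} and require neither completeness nor local compactness. The segment $[xy]$ is unique and depends continuously on its ends. Local geodesics are globally minimizing. The distance to a point or to a line is convex along segments. The radial projection of $\{z:|pz|\ge r\}$ onto $S(p,r)$ is continuous.

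Balls are strictly convex: if $u\ne w$ belong to $S(p,r)$ and $m$ is their midpoint, then $|pm|<r$. Indeed, if $|pm|=r$, then the midpoints of $[pu]$ and $[pw]$ are within $r/2$ of $m$, so both equal the midpoint $p_1$ of $[pm]$. Thus $u,w,m\in S(p_1,r/2)$, and iteration gives $u=w$.

In a geodesically complete Busemann space, for $r,s>0$,
\begin{equation}\label{eq:single}
B(x,r)\cap B(z,s)\ \text{is a single point}\iff |xz|=r+s.
\end{equation}
To see this, use uniqueness of segments when $|xz|=r+s$, and intersect the balls with a line through $x$ and $z$ when $|xz|<r+s$.

\subsection{Normed strips}
Lines $a,b$ are \emph{parallel} if $|a(t)b(t)|$ is bounded. By convexity, $|a(t)b(t+r)|$ is then independent of $t$. In particular, parallel lines with a common point have the same image.

The next lemma goes back to Rinow \cite{Ri}. We include the proof, following Descombes and Lang \cite{DL}, to make clear that no compactness is involved.

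\begin{lemma}\label{l:strip}
Let $a,b$ be disjoint parallel lines in a Busemann space $X$. There are a strictly convex norm on $\R^2$ and an isometric embedding $\Phi\colon\R\times[0,1]\to X$ with $\Phi(s,0)=a(s)$ and $\Phi(s,1)=b(s)$.
\end{lemma}

\begin{proof}
Put $\nu(r)=|a(s)b(s+r)|>0$, and let $h\mapsto\Phi(s,h)$ be the affine parameterization of $[a(s)b(s)]$. Comparing this segment with $[a(s)a(s-r)]$ and with $[b(s+r)b(s)]$, we get
\[
|\Phi(s,h)\,a(s-hr)|\le h\nu(r),\qquad
|\Phi(s,h)\,b(s+(1-h)r)|\le(1-h)\nu(r).
\]
Since $|a(s-hr)\,b(s+(1-h)r)|=\nu(r)$, both are equalities. So $\Phi$ maps each affine segment crossing the strip affinely onto a segment of $X$. Therefore $|\Phi(p)\Phi(q)|=\|p-q\|$, where $\|(s,h)\|=|h|\nu(s/h)$ for $h\ne0$ and, by continuity, $\|(s,0)\|=|s|$. The triangle inequality in $X$ shows that $\|\cdot\|$ is a norm, and uniqueness of segments shows that it is strictly convex.
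\end{proof}

We identify this \emph{normed strip} with $\R\times[0,1]$ and call the second coordinate the \emph{height}.

\subsection{Cut points and bridges}
Since balls are convex, two points in the same component of $X\setminus\{p\}$ can be joined by a polygonal path avoiding $p$. The point $p$ \emph{separates} $x$ from $y$ if they lie in different components; in that case $p\in[xy]$. It is a \emph{cut point} if there are at least two components and a \emph{branch point} if there are at least three. In a geodesically complete space every component contains an open ray issuing from $p$.

A segment is a bridge exactly when all its interior points separate its ends, and $X$ is an $\R$-tree exactly when every non-degenerate segment is a bridge. The interior points of $[xy]$ that do not separate $x$ from $y$ form an open subset of $[xy]$. An interior point of a subsegment separates the ends of the subsegment iff it separates $x$ from $y$. Hence, in a space without bridges, this open subset is dense in $[xy]$.

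\subsection{Integer distances}
As in \cite{An2}, we identify $Y$ with $X$ by means of $f$. Thus one set $X$ carries two geodesically complete Busemann metrics $d$ and $d'$, written $|xy|$ and $|xy|'$. Metric and topological notions refer to $d$ unless $d'$ is indicated.

\begin{lemma}\label{l:integer}
The statements {\rm(2)} and {\rm(3)} are equivalent. They imply that for all $n\in\N$
\[
|xy|\le n\iff|xy|'\le n,\qquad |xy|=n\iff|xy|'=n .
\]
In particular, $|d-d'|\le1$.
\end{lemma}

\begin{proof}
Assume (3). Then the relation $|xy|<2$ is the same for both metrics. By geodesic completeness, $|xy|\le1$ iff $|yz|<1$ implies $|xz|<2$ for all $z$. This gives (2).

Assume (2). Subdivision of segments gives the first equivalence. By \eqref{eq:single} and geodesic completeness, $|xy|=n$ iff $B(x,n)\cap B(z,1)=\{y\}$ for some $z$. This gives the second equivalence, and (3) follows.
\end{proof}

Following Berestovski\u\i\ \cite{Be}, we call an isometric embedding $\Z\to X$ an \emph{$r$-sequence}. It extends to a unique line. Under (2) the two metrics have the same $r$-sequences. Likewise, if $|xy|=2$ in one of the metrics, then the midpoint of $x$ and $y$ is the same for both.

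\subsection{Plan of the proof of Theorem \ref{th:balls}}
We assume (2) throughout Sections \ref{s:lines}--\ref{s:finish}. First we show that $d$ and $d'$ have the same lines, so that they differ along each line by a periodic reparameterization. Next we show that this reparameterization, measured from a point $p$, is the same in all directions leading into one component of $X\setminus\{p\}$. This produces reflection symmetries of the reparameterization. Unless $X$ is an exceptional tree, there are enough of them to make it trivial.

\section{Coincidence of straight lines}\label{s:lines}

The following lemma is a non-periodic form of the tape construction in \cite[Section 3]{An2}.

\begin{lemma}\label{l:tape}
Let $a$ be a horizontal line in the interior of a normed strip of $(X,d)$. Then $d'=d$ on $a$.
\end{lemma}

\begin{proof}
For small $k>0$ there are two unit vectors $u,v$ of height $k$. Their difference $w=u-v$ is horizontal. Its norm $\lambda(k)$ is continuous, tends to $2$ as $k\to0$, and is less than $2$ by strict convexity. Hence every $\lambda$ in some interval $(2-\eta,2)$ occurs with $k$ so small that all the points below lie in the strip.

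Fix such a $\lambda$ and a point $A_0\in a$. For $j\in\Z$ put
\[
A_j=A_0+jw,\quad B_j=A_j+u,\quad
\alpha_j=|A_jA_{j+1}|',\quad \beta_j=|B_jB_{j+1}|'.
\]
The point $C=A_{j+1}-u$ is at distance $2$ from $B_{j+1}=C+2u$ and from $B_{j-1}=C+2v$. The corresponding midpoints are $A_{j+1}$ and $A_j$, and they are midpoints for $d'$ as well. Similarly, $D=B_j+u$ is at distance $2$ from $A_j=D-2u$ and from $A_{j+2}=D-2v$, with midpoints $B_j$ and $B_{j+1}$. Convexity of $d'$ gives
\[
\alpha_j\le\tfrac12|B_{j-1}B_{j+1}|'\le\tfrac12(\beta_{j-1}+\beta_j),\qquad
\beta_j\le\tfrac12|A_jA_{j+2}|'\le\tfrac12(\alpha_j+\alpha_{j+1}).
\]
The two-sided sequence $\dots,\beta_{j-1},\alpha_j,\beta_j,\alpha_{j+1},\dots$ is therefore convex. It is bounded by $2$, so it equals a constant $\alpha$, and $|A_jA_{j+2}|'=2\alpha$. The $d'$-polygon with vertices $A_j$ is thus a local geodesic, whence $|A_0A_j|'=|j|\alpha$. Since $|d-d'|\le1$, we have $\alpha=\lambda$.

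Every sufficiently large number is an integer multiple of some $\lambda\in(2-\eta,2)$. So $d'=d$ on all sufficiently distant pairs of points of $a$. Given any $x,y\in a$, take $p,q\in a$ far away on opposite sides of them. Then $|px|'+|xq|'=|pq|'=|py|'+|yq|'$, so $x$ and $y$ lie on the $d'$-segment from $p$ to $q$. Consequently $|xy|'=\bigl||px|'-|py|'\bigr|=|xy|$.
\end{proof}

\begin{proposition}\label{p:lines}
The metrics $d$ and $d'$ have the same lines and the same segments. For each $d$-line $c\colon\R\to X$ there is an increasing homeomorphism $\varphi_c$ of $\R$ such that
\begin{equation}\label{eq:phi}
|c(s)c(t)|'=|\varphi_c(s)-\varphi_c(t)|,\qquad
\varphi_c(0)=0,\qquad \varphi_c(t+1)=\varphi_c(t)+1.
\end{equation}
\end{proposition}

\begin{proof}
Take $x=c(s)$ and $y=c(t)$. The $r$-sequences $c(s+\Z)$ and $c(t+\Z)$ lie on parallel $d'$-lines $\ell_x$ and $\ell_y$. Suppose that these are different. Then they bound a normed strip of $(X,d')$, with $x$ at height $0$ and $y$ at height $1$.

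By Lemma \ref{l:tape} with the metrics interchanged, the horizontal line $a_h$ of height $h\in(0,1)$ is a $d$-line. The $d$-distance to $c$ is bounded and convex on $a_h$, so it equals a constant $\rho(h)$. Put $\rho(0)=\rho(1)=0$. Choose a large integer $n\ge3$ and a $d'$-unit vector $u$ of height $1/n$. A point $z$ of height $j/n$, $0<j<n$, is the $d$-midpoint of $z-u$ and $z+u$. We take $z=x+u$ for $j=1$, $z=y-u$ for $j=n-1$, and any $z$ of the required height otherwise. Convexity of the distance to $c$ yields
\[
2\rho\bigl(\tfrac jn\bigr)\le\rho\bigl(\tfrac{j-1}n\bigr)+\rho\bigl(\tfrac{j+1}n\bigr),
\qquad 0<j<n.
\]
So all these numbers vanish, and $c$ contains the two disjoint $d$-lines $a_{1/n}$ and $a_{2/n}$. This is impossible.

Hence $c$ lies in a single $d'$-line $\ell$. By symmetry $\ell$ lies in a $d$-line, which must be $c$. Let $\varphi_c(t)$ be the $d'$-coordinate of $c(t)$ on $\ell$, normalized by $\varphi_c(0)=0$ and $\varphi_c(1)=1$. This is a bijection of $\R$. As $r$-sequences are preserved and $|d-d'|\le1$, it satisfies \eqref{eq:phi}. For $s<t$ and large $n\in\N$, the inequality $|c(s-n)c(t)|>n$ gives $\varphi_c(t)-\varphi_c(s)+n>n$. Thus $\varphi_c$ is increasing. It follows that $\varphi_c$ is a homeomorphism and that the segments of the two metrics coincide.
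\end{proof}

\section{Comparison of metrics along rays with a common origin}\label{s:rays}

\begin{definition}
For $x\ne p$, the \emph{profile} $\varphi_{px}$ is the function $\varphi_c$, where $c$ is a line with $c(0)=p$ and $c(|px|)=x$.
\end{definition}

The profile does not depend on the choice of $c$, even if geodesics branch. Indeed, for two such lines $c_1,c_2$, the negative half of $c_1$ and the positive half of $c_2$ form a local geodesic, hence a line $c_3$. By \eqref{eq:phi}, $\varphi_c$ is determined by its restriction to either half-line, so $\varphi_{c_1}=\varphi_{c_3}=\varphi_{c_2}$.

If $p$ is an interior point of $[xy]$, then reversal of a line through $x$ and $y$ gives
\begin{equation}\label{eq:opposite}
\varphi_{py}(s)=-\varphi_{px}(-s).
\end{equation}

\begin{proposition}\label{p:profile}
If $x$ and $y$ lie in the same component of $X\setminus\{p\}$, then $\varphi_{px}=\varphi_{py}$.
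\end{proposition}

\begin{proof}
Joining $x$ to $y$ by a polygonal path, we reduce to the case $p\notin[xy]$. Let $\gamma\colon[0,L]\to[xy]$ be the parameterization by $d'$-length. Fix $s\in(0,1)$ and put
\[
F(\tau)=\varphi_{p\gamma(\tau)}(s)\in(0,1),\qquad
g(\tau)=|p\gamma(\tau)|',\qquad \mu=\min\{1,\min g\}>0.
\]
By \eqref{eq:phi} it is enough to show that $F$ is constant. For each $\tau$ choose a $d$-line $c_\tau$ with $c_\tau(0)=p$ whose positive half contains $\gamma(\tau)$.

Fix $\tau$ and put $q=c_\tau(s-1)$. Then $|qp|'=1-F(\tau)$. For any $\sigma\in[0,L]$, the triangle inequality through $p$ gives $|q\,c_\sigma(s)|\le1$. Hence by (2)
\begin{equation}\label{eq:key}
|q\,c_\sigma(s)|'\le1.
\end{equation}
Let $z(t)$, $t\ge0$, be the positive half of $c_\sigma$ parameterized by $d'$-length, and set
\[
E(t)=|qp|'+t-|q\,z(t)|'.
\]
This function is concave and non-decreasing, and $E(0)=0$. We have $z(F(\sigma))=c_\sigma(s)$ and $z(g(\sigma))=\gamma(\sigma)$. Therefore \eqref{eq:key} implies
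\[
F(\sigma)-F(\tau)\le E(F(\sigma))\le E(1)\le\mu^{-1}E(\mu)\le\mu^{-1}E(g(\sigma)).
\]
Put $k(\sigma)=|q\gamma(\sigma)|'$. Since $p$ lies between $q$ and $\gamma(\tau)$, we have $k(\tau)=|qp|'+g(\tau)$. So the last estimate reads
\begin{equation}\label{eq:variation}
F(\sigma)-F(\tau)\le\mu^{-1}e_\tau(\sigma),\qquad
e_\tau(\sigma)=\bigl(g(\sigma)-g(\tau)\bigr)-\bigl(k(\sigma)-k(\tau)\bigr)\ge0.
\end{equation}

The functions $g$ and $k$ are convex and $1$-Lipschitz. Thus $e_\tau(\sigma)\le2|\sigma-\tau|$ for all $\sigma,\tau$, and $F$ is Lipschitz. For almost every $\tau\in(0,L)$ both $F$ and $g$ are differentiable at $\tau$. At such a point, let $m$ be a subgradient of the corresponding function $k$. Then
\[
0\le e_\tau(\sigma)\le g(\sigma)-g(\tau)-m(\sigma-\tau)
\]
for $\sigma$ on both sides of $\tau$. This forces $m$ to be the derivative of $g$ at $\tau$, so $e_\tau(\sigma)=o(|\sigma-\tau|)$. Now \eqref{eq:variation}, used on both sides of $\tau$, shows that the derivative of $F$ at $\tau$ is zero. Since $F$ is Lipschitz, it is constant.
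\end{proof}

\section{End of the proof of Theorem \ref{th:balls}}\label{s:finish}

For a line $c$ put $\psi_c(t)=\varphi_c(t)-t$, and let $\Pi(c)$ be the group of periods of $\psi_c$. It is a closed subgroup of $\R$ containing $\Z$, and it does not depend on the origin or the orientation of $c$.

\begin{lemma}\label{l:periods}
The group $\Pi(c)$ is the same for all lines.
\end{lemma}

\begin{proof}
Let two lines pass through $p$, and choose points $x\ne p$ on the first and $y\ne p$ on the second. Either $\varphi_{px}=\varphi_{py}$ by Proposition \ref{p:profile}, or $p$ separates $x$ from $y$ and \eqref{eq:opposite} holds. In both cases the groups agree. Finally, any two lines are met by a third one.
\end{proof}

Denote this group by $\Pi$. Call $p=c(t)$ a \emph{centre} of $c$ if the profiles from $p$ to $c(t-1)$ and to $c(t+1)$ coincide. Equivalently,
\[
\psi_c(t+s)+\psi_c(t-s)=2\psi_c(t)\quad\text{for all }s\in\R.
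\]

\begin{lemma}\label{l:centres}
If $p_1,p_2$ are centres of $c$, then $2|p_1p_2|\in\Pi$. A point $p\in c$ is a centre if it does not separate the two halves of $c$, or if it is a branch point.
\end{lemma}

\begin{proof}
Let $p_i=c(t_i)$. Composing the two reflections, we see that $\psi_c(s+2t_2-2t_1)-\psi_c(s)$ is independent of $s$. It is zero because $\psi_c$ is bounded.

Let $x,y\in c$ lie on opposite sides of $p$. If $p$ does not separate them, apply Proposition \ref{p:profile}. If $p$ is a branch point, choose $z$ in a component of $X\setminus\{p\}$ containing neither $x$ nor $y$. Then $p$ is interior to both $[zx]$ and $[zy]$, and \eqref{eq:opposite} gives $\varphi_{px}=\varphi_{py}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:balls}]
Clearly (4) implies (2), and (2) is equivalent to (3) by Lemma \ref{l:integer}. Assume (2). If $\Pi=\R$, then every $\psi_c$ vanishes and $d=d'$. Otherwise $\Pi=\frac1m\Z$ for some $m\in\N$, and by Lemma \ref{l:centres} the centres of each line form a discrete set. The points that do not separate the halves of a line are centres and form an open set, so there are none. Thus every segment is a bridge and $X$ is an $\R$-tree. Any two branch points are centres of a line through them, so their distance belongs to $\frac1{2m}\Z$. Hence $X$ is an exceptional tree.

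For the converse we use the map from \cite[Section 7]{An2}. Let $X$ be a geodesically complete tree in which the distances between branch points belong to $\frac1n\Z$. Let $o$ be a branch point, or any point if $X=\R$. The set $V=\{x:|ox|\in\frac1n\Z\}$ contains all branch points and divides every line into edges of length $1/n$. For a line $c$ with $c(0)\in V$ put
\[
f(c(t))=c(\theta(t)),\qquad \theta(t)=t+\frac{\sin2\pi nt}{4\pi n}.
\]
The function $\theta$ is odd and commutes with translation by $1/n$, so $f$ is well defined on every edge, and hence on $X$. Since $\theta$ is an increasing bijection commuting with translation by $1$, the map $f$ is a bijection satisfying (1)--(3). It is not an isometry.
\end{proof}

In Berestovski\u\i's formulation \cite{Be}, balls are sent to balls with no condition on their centres. This case follows too.

\begin{corollary}
Let $X,Y$ be geodesically complete Busemann spaces, with $X$ not an exceptional tree. If a bijection $f\colon X\to Y$ and its inverse map every closed unit ball onto a closed unit ball, then $f$ is an isometry.
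\end{corollary}

\begin{proof}
Two points lie in a common closed unit ball iff their distance is at most $2$. Apply Theorem \ref{th:balls} to the metrics $d_X/2$ and $d_Y/2$.
\end{proof}

\section{The grasshopper metric of a space without bridges}\label{s:grass}

The \emph{grasshopper distance} $G(x,y)$ of \cite{An2} is the least number of steps of length exactly $1$ needed to get from $x$ to $y$. Clearly $G(x,y)\ge\lceil|xy|\rceil$, with equality if $|xy|$ is an integer. Until the proof of Theorem \ref{th:unit}, $X$ denotes a geodesically complete Busemann space without bridges. We show that equality then holds for all distant pairs, although the spheres of $X$ may be disconnected.

\begin{lemma}\label{l:dense}
If $L=|xy|>1$, then the numbers $|zy|$, $z\in S(x,1)$, are dense in $[L-1,L+1]$.
\end{lemma}

\begin{proof}
Put
\[
t(z)=\tfrac12(|xz|-|yz|+L),\qquad h(z)=\tfrac12(|xz|+|yz|-L).
\]
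The function $t$ is $1$-Lipschitz and equals the distance from $x$ on $[xy]$. The function $h$ is convex, vanishes exactly on $[xy]$, and satisfies $0\le h(z)\le|xz|$. On $S(x,1)$ we have $|zy|=L+1-2t(z)$. So if the claim is false, there is an open interval $J\subset(0,1)$ in which $t$ takes no value on $S(x,1)$.

Choose $t_0\in J$ such that the point $p\in[xy]$ with $|xp|=t_0$ does not separate $x$ from $y$. Put $Z=\{z:|xz|<1,\ t(z)=t_0\}$. Take a path from $x$ to $y$ avoiding $p$, and contract it towards $p$ along segments by a small factor. The new path avoids $p$, lies in the open unit ball about $x$, and joins points of $[xy]$ on opposite sides of $p$. It therefore contains a point $z\in Z$ with $h(z)>0$.

Fix $\Delta>0$ with $t_0+\Delta\in J$, and let $z\in Z$ be arbitrary. Extend $[xz]$ beyond $z$ up to $S(x,1)$. Along the extension $t$ does not decrease, and its final value is outside $J$. Hence the extension contains a point $w$ with $|xw|<1$ and $t(w)=t_0+\Delta$. As $|zw|\ge\Delta$ and $h(x)=0$, convexity gives
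\[
h(w)\ge\frac{|xw|}{|xz|}\,h(z)\ge(1+\Delta)h(z).
\]
Now extend $[yw]$ beyond $w$ until it first meets $S(x,1)$. Along this extension $t$ does not increase and $h$ does not decrease, and again the final value of $t$ is outside $J$. So we pass through a point $z^*\in Z$ with $h(z^*)\ge(1+\Delta)h(z)$. Iteration makes $h$ unbounded on $Z$, whereas $h<1$ there.
\end{proof}

\begin{lemma}\label{l:adjust}
Let $L=|xy|>3$, and suppose that the point $u\in[xy]$ with $|uy|=2$ does not separate $x$ from $y$. Then $G(x,y)=\lceil L\rceil$.
\end{lemma}

\begin{proof}
We may assume that $L$ is not an integer. Put $N=\lceil L\rceil$. Let $U$ be the path component of $x$ in $\{z:|zy|\ge2\}$; it contains $B(x,1)$. Let $\pi\colon U\to S(y,2)$ be the radial projection. The set $C=\pi(U)$ is connected and contains $u$. A path from $x$ to $y$ avoiding $u$ first meets $S(y,2)$ at a point $w\in C$ different from $u$. For the midpoint $m$ of $[uw]$, strict convexity gives $\kappa=2-|ym|>0$.

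By Lemma \ref{l:dense} there is $z\in S(x,1)$ with $N-1-\kappa<|zy|<N-1$. Then $|z\pi(z)|=|zy|-2<N-3$, while
\[
\max\{|zu|,|zw|\}\ge|zm|\ge|zy|-2+\kappa>N-3.
\]
Hence $|zv|=N-3$ for some $v\in C$. Passing through $z$ and $v$, we obtain $G(x,y)\le1+(N-3)+2=N$.
\end{proof}

\begin{proposition}\label{p:grass}
If $|xy|>4$, then $G(x,y)=\lceil|xy|\rceil$. For every integer $n\ge12$, the conditions $|xy|\le n$ and $G(x,y)\le n$ are equivalent.
\end{proposition}

\begin{proof}
Let $L=|xy|>4$ be non-integer and $N=\lceil L\rceil$. Let $c$ parameterize $[xy]$ by the distance from $x$. The numbers $l\in(L-1,N-1)$ for which $c(l-2)$ does not separate $x$ from $y$ form a non-empty open set. By Lemma \ref{l:dense}, there is $z\in S(y,1)$ such that $l=|xz|$ belongs to this set.

Take $u\in[xz]$ with $|uz|=2$. The segment $[zy]$ avoids $u$. So if $u$ separated $x$ from $z$, it would separate $x$ from $y$, and would then equal $c(l-2)$, contrary to the choice of $l$. Lemma \ref{l:adjust} now gives $G(x,z)=\lceil l\rceil=N-1$, whence $G(x,y)=N$.

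If $0<|xy|\le4$, extend $[xy]$ beyond $y$ to a point $z$ with $|yz|=4$. Then $G(x,y)\le G(x,z)+G(z,y)\le12$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unit}]
Assume (1), so that $d$ and $d'$ have the same grasshopper distance $G$. First suppose that neither space has a bridge. By Proposition \ref{p:grass}, the two metrics have the same balls of radii $12$ and $13$ about each point. By geodesic completeness, $|xy|\le1$ iff $B(y,12)\subset B(x,13)$, and likewise for $d'$. So (2) holds. Since $X$ is not a tree, Theorem \ref{th:balls} gives (4) and the equivalence of all four statements.

Now suppose only that $(X,d)$ has no cut point. It suffices to prove the same for $(X,d')$. We first show that
\begin{equation}\label{eq:two}
|xz|'=2\ \Longrightarrow\ |xz|=2.
\end{equation}
Take an $r$-sequence $(x_j)$ for $d'$ with $x_{-1}=x$ and $x_1=z$. Its steps have $d$-length $1$. By Proposition \ref{p:grass} and the inequality $d'\le G$, each $d$-ball of radius $12$ lies in the $d'$-ball with the same centre and radius. Hence $B(x_{-12},12)\cap B(x_{12},12)=\{x_0\}$. By \eqref{eq:single} we get $|x_{-12}x_{12}|=24$, and \eqref{eq:two} follows.

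Suppose that $p$ is a cut point for $d'$. Then the common unit sphere $S(p,1)$ splits into non-empty sets $S_1,S_2$ such that $|xz|'=2$, and hence $|xz|=2$, for all $x\in S_1$, $z\in S_2$. For $0<r\le1$, let $A_i(r)$ be the radial projection of $S_i$ to the $d$-sphere $S(p,r)$. These two sets cover $S(p,r)$ by geodesic completeness, and they are at distance $2r$ from each other. On the other hand, some $d$-continuous path joins $S_1$ to $S_2$ and avoids $p$. For small $r$ its radial projection is a path in $S(p,r)$ from $A_1(r)$ to $A_2(r)$, a contradiction.
\end{proof}

\section{Counterexamples}\label{s:examples}

\subsection{A space with bridges}
The statement (1) cannot be added to the equivalence in Theorem \ref{th:balls}, even for proper spaces.

\begin{counterexample}\label{ex:rays}
Attach two rays $r_1,r_2$ to the origin of the Euclidean plane. The result is a proper geodesically complete $CAT(0)$-space which is not a tree. Let $f$ interchange $r_1(k+\frac12)$ and $r_2(k+\frac12)$ for every integer $k\ge0$ and fix all other points. The only fixed points at distance $1$ from a moved point are those of the circle of radius $\frac12$ about the origin, and they are at distance $1$ from both $r_1(\frac12)$ and $r_2(\frac12)$. On the set of moved points $f$ is isometric. So $f$ satisfies (1), but it is not continuous.
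\end{counterexample}

\subsection{Hadamard manifolds}
We now prove Theorem \ref{th:manifold}. The scheme is to colour the unit distance graph of a generic metric by the points of a large equilateral set. For norms it was carried out in \cite{QLL}, building on the results of \cite{ABS,ABD} about typical norms. In the Riemannian case we obtain the colouring from transversality.

Let $g_0$ be the metric of curvature $-1$ on $\HH^n$. For $u\in C^\infty(\HH^n)$ put $g_u=e^{2u}g_0$ and
\[
\|u\|_*=\sup\bigl(|u|+|\nabla u|+|\Hess u|\bigr),
\]
where the Hessian is measured in the operator norm. The $g_u$-curvature of the plane spanned by $g_0$-orthonormal vectors $e_1,e_2$ is
\[
e^{-2u}\Bigl(-1-|\nabla u|^2+\sum_{i=1}^2\bigl(du(e_i)^2-\Hess u(e_i,e_i)\bigr)\Bigr).
\]
So there is $\eta>0$, independent of $n$, such that for $\|u\|_*\le\eta$ the metric $g_u$ is complete and has curvatures in $[-1-\varepsilon,-1+\varepsilon]$. In particular, all its geodesics are minimizing.

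\begin{lemma}\label{l:clique}
For large $n$ there are $u_0$ with $\|u_0\|_*<\eta$ and a set $P$ of $2n+1$ points whose pairwise $g_{u_0}$-distances equal $1$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. For large $n$ there are $2n+1$ unit vectors $v_i\in T_o\HH^n$ with $|\langle v_i,v_j\rangle|\le\delta$ for $i\ne j$. Indeed, for independent random unit vectors each inequality fails with probability at most $2e^{-n\delta^2/2}$. Put $p_i=\exp_o(\rho v_i)$, where $\cosh^2\rho=\cosh1$. In the metric $g_0$ we have $|p_ip_j|=1+O(\delta)$. Here and below the constants do not depend on $n$.

As $\delta\to0$, any four of the points $p_i$ converge, up to congruence, to the vertices of a regular tetrahedron with unit edges. Hence there is an absolute constant $r\in(0,\frac14)$ such that, for small $\delta$, the midpoint $m_{ij}$ of $[p_ip_j]$ is at distance more than $2r$ from all the other segments $[p_kp_l]$.

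Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ near $0$ and supported in $[0,r)$. Put
\[
u_0(x)=\sum_{i<j}t_{ij}\,\chi(|xm_{ij}|).
\]
The summands have disjoint supports, and the Hessian of each has eigenvalues $t_{ij}\chi''(s)$ and $t_{ij}\chi'(s)\coth s$ at distance $s>0$ from $m_{ij}$. So $\|u_0\|_*=O(\max|t_{ij}|)$. Along $[p_ip_j]$ the gradient of $u_0$ is tangent to this segment. Hence the segment remains a geodesic for $g_{u_0}$, and its new length is
\[
|p_ip_j|+2\int_0^r\bigl(e^{t_{ij}\chi(s)}-1\bigr)\,ds .
\]
This equals $1$ for a suitable $t_{ij}=O(\delta)$. It remains to take $\delta$ small enough.
\end{proof}

Let $K$ be the union of the segments joining the points of $P$. Let $\mathcal U$ be the set of $u$ with $\|u\|_*\le\eta$ for which $u-u_0$ and its differential vanish on $K$. For each $u\in\mathcal U$ the segments of $K$ are $g_u$-geodesics of length $1$. The set $\mathcal U$ is closed and convex in the Fr\'echet space $C^\infty(\HH^n)$, so it is a Baire space. It contains $u_0$, so its elements with $\|u\|_*<\eta$ are dense in it.

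\begin{lemma}\label{l:indep}
Let $u\in\mathcal U$, and let $\gamma_1,\dots,\gamma_m$ be distinct $g_u$-segments of length $1$, none of which has both ends in $P$. Then the functionals $\psi\mapsto\int_{\gamma_j}\psi\,ds$ on $C_c^\infty(\HH^n\setminus K)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose there is a relation. Discarding some segments, we may assume that all its coefficients are non-zero. Let $\Lambda$ be the $g_u$-line containing $\gamma_1$. It contains at most one segment of $K$, since no three points of $P$ are collinear. Consider this segment, if it exists, together with the $\gamma_j$ lying in $\Lambda$. These are distinct segments of equal length, and the leftmost or the rightmost of them is some $\gamma_j$. Near its outer end, $\gamma_j$ has a subarc disjoint from the others. Each segment not contained in $\Lambda$ meets this subarc at most once. So some point of $\gamma_j$ lies neither in $K$ nor in any other $\gamma_i$. A bump function at this point contradicts the relation.
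\end{proof}

\begin{lemma}\label{l:sparse}
There is $u\in\mathcal U$ with the following property. For every finite set $A\subset\HH^n\setminus P$, at most $n\cdot\#A$ pairs of points of $A\cup P$ are at $g_u$-distance $1$, not counting pairs contained in $P$.
\end{lemma}

\begin{proof}
Fix $k\in\N$, and let $\Omega$ be the $nk$-dimensional manifold of $k$-tuples $x$ of distinct points of $\HH^n\setminus P$. Fix a list of $m=nk+1$ different pairs, each of the form $\{x_i,x_j\}$ or $\{x_i,p\}$ with $p\in P$. Let $D_u(x)\in\R^m$ be the vector of $g_u$-distances of these pairs, and put $\mathbf 1=(1,\dots,1)$. For a compact set $Q\subset\Omega$ let
\[
\mathcal O=\{u\in\mathcal U: D_u(x)\ne\mathbf 1\text{ for all }x\in Q\}.
\]
There are countably many choices of $k$ and of the list, and $\Omega$ is a countable union of compact sets. By Baire's theorem it suffices to show that $\mathcal O$ is open and dense. It is open because $D_u(x)$ is continuous in $(u,x)$ and $Q$ is compact.

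Take $u\in\mathcal U$ with $\|u\|_*<\eta$ and suppose that the compact set $Z=\{x\in Q:D_u(x)=\mathbf 1\}$ is non-empty. For $\psi_1,\dots,\psi_N\in C_c^\infty(\HH^n\setminus K)$ and small $t\in\R^N$ we have $u_t=u+\sum t_i\psi_i\in\mathcal U$. The map $\Psi(x,t)=D_{u_t}(x)$ is smooth, since the metrics $g_{u_t}$ have no conjugate or cut points. By the first variation formula, the components of $\partial\Psi/\partial t_i$ at $t=0$ are the integrals of $\psi_i$ over the corresponding $g_u$-segments.

By Lemma \ref{l:indep} and compactness of $Z$, we can choose the $\psi_i$ so that $\partial\Psi/\partial t$ has rank $m$ on an open neighbourhood $W\times T$ of $Z\times\{0\}$. Then $\Psi^{-1}(\mathbf 1)\cap(W\times T)$ is a submanifold of dimension $nk+N-m=N-1$, and its projection to $T$ has measure zero. For small $t$ the equation $\Psi(x,t)=\mathbf 1$ has no solutions in the compact set $Q\setminus W$. Hence $u_t\in\mathcal O$ for some arbitrarily small $t$.
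\end{proof}

\begin{proof}[Proof of Theorem \ref{th:manifold}]
Let $M=(\HH^n,g_u)$ with $u$ from Lemma \ref{l:sparse}. Every non-empty finite set $A\subset M\setminus P$ contains a point at distance $1$ from at most $2n$ points of $A\cup P$. Since $\#P=2n+1$, induction on $\#A$ gives a map $A\cup P\to P$ that fixes $P$ pointwise and takes different values at any two points at distance $1$. By compactness of the product $P^M$, there is a map $f\colon M\to P$ with the same two properties. Different points of $P$ are at distance $1$, so $f$ preserves the distance $1$.
\end{proof}

\end{document}
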